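\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bq}{\mathbf q}
\newcommand{\bt}{\mathbf t}
\newcommand{\bz}{\mathbf z}
\newcommand{\dirac}{\slashed{\partial}}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[The Arnold Conjecture for Clifford Pencils]{Failure of the Arnold Conjecture for Clifford Symplectic Pencils}
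\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hohloch, Noetzel and Salamon, and then Ginzburg and Hein, proved an Arnold conjecture with $r$-dimensional time for flat targets carrying $r$ anti-commuting K\"ahler structures. We show that it becomes false, for every $r\geq 2$, when the structures are only almost K\"ahler. For every regular time manifold, including $\T^r$ and $\SU(2)$, we construct a closed target and a Hamiltonian whose action functional has no critical points. The target is a nilmanifold and its symplectic forms are locally constant, so bubbling plays no role. The proof rests on a general criterion which turns one family of solutions escaping to infinity into a Hamiltonian without solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

In this paper we show that the Arnold conjecture with multidimensional time does not hold for general targets carrying a Clifford pencil of symplectic forms. In every dimension $r\geq 2$ of time, the action functional may have no critical points at all.

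The conjecture originates in the work of Hohloch, Noetzel and Salamon, \cite{HNS}. They replaced the time circle of Hamiltonian dynamics by $\T^3$ or $\SU(2)$ and the symplectic manifold by a compact flat hyperk\"ahler manifold, and proved the Betti number bound in the non-degenerate case. Ginzburg and Hein, \cite{GH1}, added the cup-length bound and extended both bounds to the time manifold $\T^r$ and flat targets with $r$ anti-commuting K\"ahler structures. Arbitrary time manifolds with regular frames were treated in \cite{GH2,Sa}, and a version with a Riemann surface as time is proved in \cite{AF}. In all of these theorems the target is flat. It was suggested in \cite{GH1} that the theory should extend to more general targets with $r$ symplectic and complex structures. Work on non-flat targets has concentrated on bubbling and point singularities; see \cite{AB,BT,Rz,Wa}. We are not aware of a counterexample in this literature.

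The obstruction found here is of a different kind. Our target is a compact quotient of the linear model of \cite{GH1} by a group of affine maps preserving all the symplectic forms. It is aspherical, and on its universal covering the unperturbed equation is the usual linear Dirac equation. The only difference from \cite{GH1} is that the group preserves no constant inner product. The action functional does not involve an inner product, and for $r=1$ this difference is immaterial, since the Betti number and cup-length bounds hold on all closed aspherical symplectic manifolds, \cite{Fl1,Fl2,Ho}.

The proof has two parts. First, we find an affine nilmanifold on which a family of solutions becomes unbounded while the Hamiltonians converge smoothly. The affine structure is in the spirit of the examples of Fried, \cite{Fr}, and the symplectic forms are obtained from it by a compact variant of the iterated cotangent bundles mentioned in \cite{GH1}. Second, we show that all critical points can be pushed to infinity along one such family, after multiplying the target by a flat torus. Here we use generating functions, as in \cite{CZ,GH1}, but in the opposite direction: we first write down a generating function and then realize it by a Hamiltonian.

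\section{Main Results}
\label{sec:main}

By a \emph{Clifford target} of rank $r$ we mean a closed connected manifold $W$ with symplectic forms $\omega_1,\ldots,\omega_r$ and a Riemannian metric such that $\omega_l=\langle J_l\,\cdot,\cdot\rangle$, where
\begin{equation}
\label{eq:clifford}
J_l^2=-I\quad\text{and}\quad J_lJ_j+J_jJ_l=0\ \text{ for } l\neq j.
\end{equation}
The target is \emph{affine} if $W=V/\Gamma$, where $V$ is a vector space, the forms lift to constant forms on $V$, and $\Gamma$ is a group of affine maps acting freely and properly discontinuously. It is \emph{flat} if the metric also lifts to a constant one. The targets considered in \cite{GH1} are the flat ones.

Fix a non-zero Euclidean space $S$ with orthogonal operators $J_1,\ldots,J_r$ satisfying \eqref{eq:clifford}. Fix also an orthonormal basis of $S$, one of its vectors $e$, and the lattice $\Lambda$ spanned by the basis. Real $k\times k$ matrices act on $S^k=S\otimes\R^k$ and commute with the operators $J_l$.

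\begin{Example}[Flat tori]
\label{ex:flat}
The torus $T_S=S/\Lambda$ is a flat Clifford target. So is the quotient of $S^k\oplus S^k$ by $\Lambda^{2k}$, with the forms
\begin{equation}
\label{eq:split}
\omega_l\big((\bq,\xi),(\bq',\xi')\big)=\langle J_l\bq,\xi'\rangle+\langle J_l\xi,\bq'\rangle
\end{equation}
and the complex structures $(\bq,\xi)\mapsto(J_l\xi,J_l\bq)$.
\end{Example}

The time manifold is a closed connected $r$-dimensional manifold $M$ with a volume form $\mu$ of total volume one and a frame of divergence-free vector fields $v_1,\ldots,v_r$. We write $\partial_l$ for the derivative along $v_l$. The operator $D=\sum_l J_l\partial_l$ on $S$-valued functions is elliptic and self-adjoint. As in \cite{GH2,Sa}, the frame is called \emph{regular} if the kernel of $D$ consists of the constants.

\begin{Example}[Regular frames]
\label{ex:regular}
Every constant frame on $\T^r$ is regular for every $S$. The standard right-invariant frame on $\SU(2)$ is regular for $S=\mathbb H$. See \cite[Section 3]{GH1}.
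\end{Example}

Let $W$ be an affine Clifford target and let $\EE$ be the space of smooth null-homotopic maps $f\colon M\to W$. A Hamiltonian is a smooth function $H\colon M\times W\to\R$. Its action functional on $\EE$ is
\[
\A_H(f)=\A(f)-\int_M H(x,f(x))\,\mu,\qquad
\A(f)=\frac12\sum_l\int_M\omega_l(\partial_l\tilde f,\tilde f)\,\mu,
\]
where $\tilde f\colon M\to V$ is any lift of $f$. The critical points of $\A_H$ are the solutions $f\in\EE$ of
\begin{equation}
\label{eq:crit}
\dirac f:=\sum_l J_l\partial_l f=\nabla H(f).
\end{equation}
For flat targets modeled on $S$ and regular frames, their number exceeds the cup-length of $W$. It is at least the sum of the Betti numbers of $W$ when all critical points are non-degenerate, \cite{GH1,GH2}. Our main result is

\begin{Theorem}
\label{thm:main}
Let $r\geq 2$ and let $M$ be any time manifold with a regular frame. Then there exist an affine Clifford target $W$ of rank $r$, diffeomorphic to a nilmanifold, and a Hamiltonian $H\colon M\times W\to\R$ such that $\A_H$ has no critical points.
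\end{Theorem}

This Hamiltonian is vacuously non-degenerate, so both bounds fail. In particular, on $W$ there is no Floer complex which is defined for all non-degenerate Hamiltonians, is generated by the critical points, and computes the homology of $W$. When $M=\SU(2)$, every map to $W$ is null-homotopic, and \eqref{eq:crit} has no smooth solutions whatsoever.

We deduce Theorem \ref{thm:main} from the following criterion.

\begin{Theorem}
\label{thm:escape}
Assume that the frame is regular, and let $W$ be an affine Clifford target. Let $H_y$, $y\in\R$, be a smooth family of Hamiltonians with $H_0=0$. Let $f_y$, $0\leq y<1$, be a smooth family of critical points of $\A_{H_y}$ with $f_0$ constant, and let $Z\subset W$ be closed. Assume the following.
\begin{enumerate}
\item[(C1)] If $g_j\in\EE$ and $\sup|\dirac g_j|\to0$, then the diameter of $g_j(M)$ tends to zero.
\item[(C2)] If $g_j\in\EE$ converges in measure to some $f_y$, $y<1$, and $\sup|\dirac g_j|$ is bounded, then $g_j\to f_y$ uniformly.
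\item[(C3)] The nullity of the Hessian of $\A_{H_y}$ at $f_y$ is independent of $y$.
\item[(C4)] All $H_y$ vanish on $M\times Z$ and all $f_y$ take values in $Z$, but no critical point of $\A_{H_1}$ takes all its values in $Z$.
\end{enumerate}
Then there exist a flat torus $T$ and a Hamiltonian on $M\times W\times T$ whose action functional has no critical points.
\end{Theorem}

The torus $T$ is a product of two tori from Example \ref{ex:flat}, one of them rescaled.

\begin{Remark}
For $r\geq4$, a Clifford target with integrable $J_l$ is flat; cf.\ \cite{MS}. Indeed, the $J_l$ are then parallel. The parallel symmetric involution $J_1J_2J_3J_4$ splits $W$ locally as a Riemannian product, and $J_1$ exchanges the tangent spaces of the factors. A curvature operator of one factor annihilates the other factor and commutes with $J_1$, so it vanishes. Thus in these ranks the theorem of Ginzburg and Hein covers all K\"ahler targets, and Theorem \ref{thm:main} shows that integrability cannot be dropped.
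\end{Remark}

\begin{Remark}
The forms on our target are also the K\"ahler forms of parallel anti-commuting complex structures for a flat \emph{indefinite} metric. In \eqref{eq:split} this metric is $\langle\bq,\xi'\rangle+\langle\xi,\bq'\rangle$. In particular, for $S=\mathbb H$ the target is a compact flat pseudo-hyperk\"ahler manifold; cf.\ \cite{BK}. Hence the theorem of \cite{HNS} also depends on the positivity of the metric.
\end{Remark}

\begin{Remark}
The Hamiltonian we construct is special, and we do not claim that the absence of solutions persists under perturbation. Our results make no assertion about curved targets with a positive definite hyperk\"ahler metric.
\end{Remark}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof-main}

In this section we construct a nilmanifold $W$ satisfying the hypotheses of Theorem \ref{thm:escape}. The product $W\times T$ is then the target required in Theorem \ref{thm:main}.

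Throughout the paper we use the following standard estimate. If $\LL$ is a first order elliptic operator with smooth coefficients, acting on vector-valued functions on $M$, and its kernel is the space of constants, then
\begin{equation}
\label{eq:elliptic}
\|du\|_{L^p}\leq C_p\|\LL u\|_{L^p},\qquad 1<p<\infty.
\end{equation}
We fix $p>r$, so that bounded sets in $W^{1,p}$ are precompact in $C^0$.

\subsection{The target}
Set $n=24r$. Assign to each $\nu\in\{1,\ldots,n\}$ a \emph{type} $(i_\nu,j_\nu)\in\{1,2\}^2$, using every type $6r$ times. We write $a\in\R^{2n}$ as a collection of blocks $a^\nu=(a^\nu_1,a^\nu_2)$. For $t\in\R^2$ and $a,b\in\R^{2n}$, define $[t]a\in\R^{2n}$ and $\Omega(a,b)\in\R^2$ by
\[
([t]a)^\nu=t_{j_\nu}a^\nu,\qquad
\Omega(a,b)_i=\sum_{i_\nu=i}\big(a_1^\nu b_2^\nu-a_2^\nu b_1^\nu\big).
\]
The map $\Omega$ is skew-symmetric and $\Omega([t]a,b)=\Omega(a,[t]b)$. Hence $\Omega(a,[t]a)=0$.

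Let $d=4n+2$. For a point $q=(a,b,z)$ of $\R^d=\R^{2n}\times\R^{2n}\times\R^2$, set $t=z-\Omega(a,b)$ and define a unipotent triangular matrix $\ell(q)$ by
\[
\ell(q)(\alpha,\beta,\gamma)=\big(\alpha,\ \beta+[t]\alpha,\ \gamma+\Omega(\alpha,b)+\Omega(a,\beta+[t]\alpha)\big).
\]
Expanding $\Omega$, we see that in the coordinates $(a,b,t)$ the product $q\cdot q'=q+\ell(q)q'$ reads
\[
(a,b,t)\cdot(a',b',t')=(a+a',\ b+b'+[t]a',\ t+t').
\]
This is a nilpotent group law. In the coordinates $(a,b,z)$ its left translations are affine, and therefore $\ell(q\cdot q')=\ell(q)\ell(q')$. The set $\Z^d$ is a cocompact lattice in this group, and $\ell$ is integral on it.

From now on, a bold letter denotes an element of some $S^k$, and the same letter in ordinary type denotes its $e$-component. For instance, $\bq=(\ba,\bb,\bz)\in S^d$ and $q=\langle\bq,e\rangle=(a,b,z)\in\R^d$. We extend $\Omega$ by linearity to the case where one argument lies in $S^{2n}$.

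Equip $V=S^d\oplus S^d$ with the forms \eqref{eq:split}. The maps
\[
(\bq,\xi)\mapsto\big(e\otimes g+\ell(g)\bq+\bq',\ \ell(g)^{-\top}\xi+\xi'\big),
\qquad g\in\R^d,\ \bq'\in(e^\perp)^d,\ \xi'\in S^d,
\]
form a nilpotent group $\mathsf G$ of affine transformations. It acts simply transitively on $V$ and preserves the forms and the metric
\[
|\ell(q)^{-1}\dot\bq|^2+|\ell(q)^{\top}\dot\xi|^2 .
\]
At the origin this is the metric of Example \ref{ex:flat}, so \eqref{eq:clifford} holds everywhere. Let $\Gamma\subset\mathsf G$ be the subgroup given by $g\in\Z^d$ and $\bq',\xi'\in\Lambda^d$. Then $W=V/\Gamma$ is a torus bundle over $\Z^d\backslash\R^d$. It is a compact nilmanifold and an affine Clifford target. The component $\ba$ descends to a map $W\to T_S^{2n}$, and $\Gamma$ shifts $\ba$ by arbitrary elements of $\Lambda^{2n}$.

Let $(\bq,\xi)$ be a lift of $f\in\EE$, and define $\rho=(\alpha,\beta,\gamma)\colon M\to S^d$ by
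\begin{equation}
\label{eq:forced}
D\bq=\ell(q)\rho .
\end{equation}
Since $\ell(q)$ commutes with the $J_l$, we have
\begin{equation}
\label{eq:norm}
|\dirac f|^2=|\rho|^2+|\ell(q)^\top D\xi|^2.
\end{equation}
To analyze \eqref{eq:forced}, we replace $(\bb,\bz)$ by $u=(\bc,\bt)$, where
\begin{equation}
\label{eq:change}
\bb=\bc+[t]\ba,\qquad \bz=\bt+\Omega(\ba,c).
\end{equation}
Taking $e$-components gives $t=z-\Omega(a,b)$, in agreement with our earlier notation. Thus, for fixed $\ba$, \eqref{eq:change} is an invertible linear change of variables. By the Leibniz rule and the identity $\Omega(\alpha,[t]a)+\Omega(a,[t]\alpha)=0$, equation \eqref{eq:forced} is equivalent to
\begin{equation}
\label{eq:system}
D\ba=\alpha,\qquad \LL_{\ba}u=\big(\beta,\ \gamma+\Omega(a,\beta)\big),
\end{equation}
where
\[
\LL_\ba=D+\BB_\ba,\qquad
\BB_\ba(\bc,\bt)=\sum_lJ_l\big([\partial_lt]\ba,\ \Omega(\ba,\partial_lc)\big).
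\]
For a smooth map $\ba\colon M\to S^{2n}$, the operator $\LL_\ba$ agrees, up to terms of order zero, with the composition of \eqref{eq:change} and $D$. Hence it is elliptic.

\subsection{Resonance}
The operator $\LL_\ba$ annihilates constants. We call $\ba$ \emph{resonant} if the kernel of $\LL_\ba$ contains a non-constant function. By regularity, $\ba=0$ is not resonant. Note that
\begin{equation}
\label{eq:perturb}
\|(\LL_\ba-\LL_{\ba'})u\|_{L^p}\leq C\sup|\ba-\ba'|\cdot\|du\|_{L^p}.
\end{equation}
So if $\ba$ is not resonant, then \eqref{eq:elliptic} holds for $\LL_{\ba'}$, with a uniform constant, for all $\ba'$ that are $C^0$-close to $\ba$. The next lemma is the only place where we need $r\geq2$.

\begin{Lemma}
\label{lemma:resonance}
There exists a resonant map $\ba$.
\end{Lemma}

\begin{proof}
For a real function $h$ on $M$, put $\sigma(h)=\sum_l(\partial_lh)J_l$. Then $D(h\chi)=\sigma(h)\chi+hD\chi$, and $\sigma(h)$ is invertible wherever $dh\neq0$. The equation $\LL_\ba u=0$ reads
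\begin{align}
D\bc^\nu_k+\sigma(t_{j_\nu})\ba^\nu_k&=0\qquad(k=1,2),\label{eq:ker1}\\
D\bt_i+\sum_{i_\nu=i}\big(\sigma(c_2^\nu)\ba_1^\nu-\sigma(c_1^\nu)\ba_2^\nu\big)&=0\qquad(i=1,2).\label{eq:ker2}
\end{align}
We choose $u$ first and then solve for $\ba$.

Take real functions $t_1,t_2$ without common critical points, and let $\bt_i=t_ie$. The sets $U_j=\{dt_j\neq0\}$ cover $M$. For a block $\nu$ of type $(i,j)$, we take $\bc^\nu_1=ge$ and $\bc_2^\nu=\chi$. Here $g$ is real-valued, $\chi$ takes values in $e^\perp$, and both have compact support in $U_j$. Then \eqref{eq:ker1} is solved by the smooth functions $\ba^\nu_k=-\sigma(t_j)^{-1}D\bc^\nu_k$, extended by zero. Since $c_2^\nu=0$, the block contributes
\[
C_j(g,\chi)=\sigma(g)\sigma(t_j)^{-1}D\chi
\]
to the sum in \eqref{eq:ker2}. This expression involves $g$ only near the support of $\chi$. We may therefore use any function $g$ and cut it off afterwards.

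For every real function $h$,
\begin{align*}
C_j(t_j,h\chi)&=\sigma(h)\chi+hD\chi,\\
C_j(h,t_j\chi)&=\sigma(h)\chi+t_j\sigma(h)\sigma(t_j)^{-1}D\chi,\\
C_j(-t_jh,\chi)&=-hD\chi-t_j\sigma(h)\sigma(t_j)^{-1}D\chi .
\end{align*}
Thus three blocks together contribute $2\sigma(h)\chi$, with no derivatives of $\chi$. (A similar cancellation underlies Nash's solution of the linearized isometric embedding equation, \cite{Na}.)

Let $(h_1,\ldots,h_{2r})$ be an immersion of $M$ into $\R^{2r}$. At each point the operators $\sigma(h_k)$ span the same space as $J_1,\ldots,J_r$. The hyperplanes $J_1e^\perp$ and $J_2e^\perp$ have the orthogonal normals $J_1e$ and $J_2e$, so they span $S$. Hence the bundle map
\[
(e^\perp)^{2r}\to S,\qquad(\chi_k)\mapsto 2\sum_k\sigma(h_k)\chi_k,
\]
is onto and has a smooth right inverse. Consequently, the $6r$ blocks of type $(i,j)$ can contribute any prescribed $S$-valued function with compact support in $U_j$. Splitting $-D\bt_i$ by a partition of unity subordinate to $\{U_1,U_2\}$, we solve \eqref{eq:ker2}. The resulting $u$ is non-constant.
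\end{proof}

Away from resonance we have compactness.

\begin{Lemma}
\label{lemma:compact}
The target $W$ satisfies {\rm(C1)}. Furthermore, suppose that $f\in\EE$ has a lift whose component $\ba$ is not resonant. If $g_j\in\EE$ converges to $f$ in measure and $\sup|\dirac g_j|$ is bounded, then $g_j\to f$ uniformly.
\end{Lemma}

\begin{proof}
We start with the second assertion. Fix $x_0\in M$ and choose lifts $(\bq_j,\xi_j)$ of $g_j$ which are bounded at $x_0$. By \eqref{eq:norm}, the corresponding functions $\rho_j$ are uniformly bounded. By \eqref{eq:system} and \eqref{eq:elliptic}, $\ba_j$ is bounded in $W^{1,p}$. A subsequence converges uniformly, and the limit agrees with $\ba$ modulo $\Lambda^{2n}$. After applying a fixed element of $\Gamma$, we have $\ba_j\to\ba$ uniformly.

Now \eqref{eq:system} and \eqref{eq:perturb} show that $u_j$, and hence $\bq_j$, is bounded in $W^{1,p}$. Then $D\xi_j$ is uniformly bounded by \eqref{eq:norm}, so $\xi_j$ is bounded in $W^{1,p}$ too. Thus every subsequence of $g_j$ has a uniformly convergent subsequence, and the limit must be $f$.

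To prove (C1), move the lifts by isometries from $\mathsf G$ so that they vanish at $x_0$. The same three steps show that $\ba_j$, $u_j$ and $\xi_j$ tend to zero in $W^{1,p}$.
\end{proof}

\subsection{The escaping family}
By \eqref{eq:perturb}, non-resonance is an open condition. Rescaling the map from Lemma \ref{lemma:resonance}, we obtain a resonant map $\ba_*$ such that $y\ba_*$ is not resonant for $0\leq y<1$. Write $\LL=\LL_{\ba_*}$, $\BB=\BB_{\ba_*}$ and $s=1-y$, so that
\[
\LL_{y\ba_*}=\LL-s\BB.
\]

Let $u^{(0)}$ be a non-constant element of $\ker\LL$. Solve $\LL u^{(k+1)}=\BB u^{(k)}$ successively for as long as possible. The operator $\LL\colon W^{1,2}\to L^2$ has closed range, so we can arrange that $\|u^{(k+1)}\|_{W^{1,2}}\leq C\|u^{(k)}\|_{W^{1,2}}$ with $C$ independent of $k$. If the process never stopped, then for small $s>0$ the series $\sum s^ku^{(k)}$ would converge to a non-constant element of $\ker(\LL-s\BB)$, which is impossible. Hence, for some $m\geq0$,
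\begin{equation}
\label{eq:obstruction}
\BB u^{(m)}\notin\operatorname{im}\LL .
\end{equation}
All $u^{(k)}$ are smooth by elliptic regularity. For $0\leq y<1$, set
\[
\ba_y=y\ba_*,\qquad u_y=-y\,s^{-m-1}\sum_{k=0}^m s^ku^{(k)} .
\]
Then $\LL_{\ba_y}u_y=y\BB u^{(m)}$. Let $\bq_y\colon M\to S^d$ be the map determined by $(\ba_y,u_y)$, and let $f_y$ be the projection of $(\bq_y,0)$ to $W$. The map $f_0$ is constant. Although $u_y$ has a pole at $y=1$, \eqref{eq:system} shows that the function $\rho_y$ given by \eqref{eq:forced} is a polynomial in $y$, vanishing at $y=0$. In particular, it is defined for all $y\in\R$.

Let $Z\subset W$ be the image of $\{\xi=0\}$. For $\xi$ close to zero in our metric, $\ell(q)^\top\xi$ descends to a function on a neighborhood of $Z$. Set
\[
H_y=\big\langle\ell(q)^\top\xi,\rho_y(x)\big\rangle
\]
near $Z$, and cut this function off, independently of $y$, away from $Z$. In the coordinates on $V$, equation \eqref{eq:crit} reads
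\[
D\bq=\partial_\xi H,\qquad D\xi=\partial_\bq H .
\]
Therefore $(\bq,0)$ gives a critical point of $\A_{H_y}$ exactly when $D\bq=\ell(q)\rho_y$. This holds for $\bq_y$. Note also that this equation is invariant under the subgroup $\mathsf G_0=\{\xi'=0\}$ of $\mathsf G$, which acts simply transitively on $S^d$ and shifts $\ba$ by arbitrary constants.

Conditions (C1) and (C2) follow from Lemma \ref{lemma:compact}.

For (C4), only the last assertion needs proof. A critical point of $\A_{H_1}$ with values in $Z$ has a lift $(\bq,0)$ with $D\bq=\ell(q)\rho_1$. Then $D\ba=D\ba_*$, so $\ba-\ba_*$ is constant. Applying an element of $\mathsf G_0$, we may assume that $\ba=\ba_*$. Now \eqref{eq:system} gives $\LL u=\BB u^{(m)}$, which contradicts \eqref{eq:obstruction}.

For (C3), let $\DD$ be the linearization of $\bq\mapsto D\bq-\ell(q)\rho_y$ at $\bq_y$. Since $H_y$ is linear in $\xi$ near $Z$, the kernel of the Hessian is $\ker\DD\oplus\ker\DD^*$. The operator $\DD$ has index zero, because it differs from $D$ by a term of order zero. Evaluation at $x_0$ maps $\ker\DD$ onto $S^d$, by the $\mathsf G_0$-invariance. It is also one-to-one. Indeed, if $\dot\bq\in\ker\DD$ vanishes at $x_0$, then linearizing \eqref{eq:system} gives first $\dot\ba=0$ and then $\LL_{\ba_y}\dot u=0$, whence $\dot u=0$. So the nullity equals $\dim V$ for all $y\in[0,1)$.

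Theorem \ref{thm:main} now follows from Theorem \ref{thm:escape}.\qed

\section{Proof of Theorem \ref{thm:escape}}
\label{sec:proof-escape}

We first show that finitely many auxiliary variables, of the kind allowed in a generating function quadratic at infinity, can be absorbed into a flat factor of the target. Then we use such variables to remove all critical points. The notation of Section \ref{sec:proof-main} is not used below.

\subsection{Realizing generating functions}
We begin with a standard observation.

\begin{Lemma}
\label{lemma:small}
Let $W$ be an affine Clifford target satisfying {\rm(C1)}. Let $h$ range over a set of functions on $W$ with uniformly bounded first and second derivatives. If $\epsilon>0$ is small, then every critical point of $\A_{\epsilon h}$ is constant, and so is every element of the kernel of its Hessian.
\end{Lemma}

\begin{proof}
Give $V$ the constant metric which agrees with the lifted metric at the origin, and let $D_V$ be the corresponding Dirac operator. By (C1), its kernel consists of constants. Again by (C1), for small $\epsilon$ every critical point has a lift $f$ with values in a fixed ball of $V$. We have $D_Vf=\epsilon\nabla h(f)$, and the left-hand side has mean zero. Denoting the mean of $f$ by $\bar f$, we get
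\[
\|df\|_{L^2}\leq C\|D_Vf\|_{L^2}\leq C\epsilon\|\nabla h(f)-\nabla h(\bar f)\|_{L^2}\leq C'\epsilon\|df\|_{L^2}.
\]
Hence $df=0$. The same estimate applies to the linearized equation.
\end{proof}

The lemma applies to $T_S$, by \eqref{eq:elliptic}. For a smooth function $G(\theta,x,\psi)$ on $\T^n\times M\times T_S$, consider the functional
\[
\GG(\theta,\psi)=\A(\psi)-\int_MG(\theta,x,\psi(x))\,\mu ,
\]
where $\theta$ is a point of $\T^n$ and $\psi\colon M\to T_S$ is null-homotopic. Its critical points are the solutions of
\begin{equation}
\label{eq:model}
D\psi=\partial_\psi G,\qquad\int_M\partial_\theta G\,\mu=0 .
\end{equation}
By \eqref{eq:elliptic}, any sequence which solves \eqref{eq:model} up to errors tending uniformly to zero has a subsequence converging uniformly to a critical point. We refer to this fact as \emph{compactness}.

A function on a torus always has a maximum and a minimum. The next lemma says that, with the help of the non-constant modes of $\psi$, every critical point can nevertheless be made a saddle in $\theta$.

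\begin{Lemma}
\label{lemma:saddles}
For every $N$ there exist $n$ and $G$ such that $\GG$ has finitely many critical points, all with $\psi$ constant, and near each of them, in centered linear coordinates,
\[
G=\mathrm{const}-Q'(\theta)+Q''(\psi).
\]
Here $Q'$ and $Q''$ are quadratic forms, and $Q'$ has at least $N$ positive and at least $N$ negative squares.
\end{Lemma}

\begin{proof}
Start with $G_0=\epsilon h(\psi)-g(\theta)$. Here $h$ and $g$ are Morse functions which, near each critical point, equal a constant plus half a signed sum of squares of the centered linear coordinates. Fix $\epsilon$ as in Lemma \ref{lemma:small}. The critical points of the functional are then the pairs of critical points of $g$ and $h$. Near each of them the functional is, up to a constant,
\[
\frac12\sum_i\alpha_i\theta_i^2+\frac12\langle L\psi,\psi\rangle_{L^2},\qquad\alpha_i=\pm1,
\]
where $L$ is invertible and differs from $D$ by a constant symmetric matrix.

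Only finitely many operators $L$ occur, and they do not depend on $n$. Their spectra are discrete and unbounded in both directions. For each $L$, choose $s_-<0<s_+$ outside the spectrum so that both $(s_-,0)$ and $(0,s_+)$ contain at least $N$ eigenvalues, counted with multiplicity. Let $n$ exceed all these counts by at least $2N$.

Consider a critical point at which fewer than $N$ of the $\alpha_i$ are positive. Let $\lambda_1,\ldots,\lambda_k$ be the eigenvalues in $(0,s_+)$, with orthonormal eigenfunctions $\phi_i$. We may assume that $\alpha_1=\dots=\alpha_k=-1$. The quadratic form
\[
\frac a2\sum_{i\leq k}\theta_i^2+\frac12\sum_{i>k}\alpha_i\theta_i^2
+b\sum_{i\leq k}\theta_i\langle\phi_i,\psi\rangle_{L^2}
+\frac12\langle(L-s)\psi,\psi\rangle_{L^2}
\]
is non-degenerate whenever $0\leq s\leq s_+$ and $a(\lambda_i-s)<b^2$ for all $i\leq k$. Within this region we can join $(a,b,s)=(-1,0,0)$ to $(1,0,s_+)$: first make $b$ large, then move $a$ and $s$, and then return $b$ to zero.

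We obtain a smooth path of non-degenerate forms $\A(\psi)-\int_M q_\tau\,\mu$, $0\leq\tau\leq1$, where $q_\tau$ is an $x$-dependent quadratic form in $(\theta,\psi)\in\R^n\times S$. Near the critical point $G_0=\mathrm{const}+q_0$, and $q_1$ has the form required in the lemma. If fewer than $N$ of the $\alpha_i$ are negative, we argue in the same way with $s_-$. At the remaining critical points we take $q_\tau=q_0$.

Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\delta>0$, define $G_\delta$ by replacing $q_0$, near each critical point, with $q_\tau$, where
\[
\tau=\chi\big(\log R/\log\delta\big),\qquad R=|(\theta,\psi)| .
\]
Then $G_\delta\to G_0$ in $C^1$ as $\delta\to0$. Near a critical point, the gradient of $G_\delta$ in $(\theta,\psi)$ differs from that of $q_\tau$, taken with $\tau$ frozen, by $O(R/|\log\delta|)$.

It remains to show that no new critical points appear for small $\delta$. Suppose that $(\theta_j,\psi_j)$ are new critical points for $\delta_j\to0$. By compactness, we may assume that they converge uniformly to an old one, which we take as the origin. Put $R_j=\sup_x|(\theta_j,\psi_j(x))|>0$. Since $|D\psi_j|\leq CR_j$, a subsequence of $(\theta_j,\psi_j)/R_j$ converges uniformly to some $(\theta,\psi)\neq0$. We may also assume that $\chi(\log R_j/\log\delta_j)$ converges to some $\tau_*$.

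At each $x$ with $(\theta,\psi(x))\neq0$, the value of $\tau$ at $(\theta_j,\psi_j(x))$ tends to $\tau_*$. At the other points, the gradient of $G_{\delta_j}$ divided by $R_j$ tends to zero. By dominated convergence in \eqref{eq:model}, the pair $(\theta,\psi)$ lies in the kernel of $\A-\int_Mq_{\tau_*}\mu$. This contradicts non-degeneracy.
\end{proof}

\begin{Lemma}
\label{lemma:realize}
Let $Q$ be a non-degenerate quadratic form on $\R^N$, and let $F(\eta,x,w)$ be a smooth function on $\R^N\times M\times W$ with $\partial_\eta F$ bounded. Assume that
\begin{equation}
\label{eq:gf}
\FF(\eta,f)=Q(\eta)+\A(f)-\int_MF(\eta,x,f(x))\,\mu
\end{equation}
has no critical points on $\R^N\times\EE$. Then the conclusion of Theorem \ref{thm:escape} holds.
\end{Lemma}

\begin{proof}
Take $G$ from Lemma \ref{lemma:saddles}. Near each critical point, choose centered linear coordinates $\theta=(\eta,\eta')$ in which $Q'$ is the sum of $Q(\eta)$ and a form in $\eta'$. Choose also a cutoff function $\chi(\theta,\psi)$ equal to one near this point and supported where the normal form of $G$ holds. We take the supports to be disjoint. For $\lambda\geq1$, let $F_\lambda$ be the sum, over the critical points, of the functions $\chi(\theta,\psi)F(\lambda\eta,x,w)$. We claim that for large $\lambda$ the functional
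\begin{equation}
\label{eq:coupled}
\lambda^2\GG(\theta,\psi)+\A(f)-\int_MF_\lambda(\theta,\psi,x,f)\,\mu
\end{equation}
has no critical points.

Indeed, the first derivatives of $F_\lambda$ in $(\theta,\psi)$ are $O(\lambda)$. So at a critical point, $(\theta,\psi)$ solves \eqref{eq:model} up to an error $O(1/\lambda)$. By compactness, for large $\lambda$ it stays in the region where one of the cutoff functions is identically one. The equations for $\eta$ and $f$ then say that $(\lambda\eta,f)$ is a critical point of $\FF$. This proves the claim.

It remains to turn $\theta$ into a map. Let $T'$ be the torus $(S^n\oplus S^n)/\Lambda^{2n}$ from Example \ref{ex:flat}, with coordinates $(\vartheta,\pi)$, and set $\theta=\langle\vartheta,e\rangle\in\T^n$. Let $T=T_S\times T'$, where the forms and the metric on $T_S$ are multiplied by $\lambda^2$. On $M\times W\times T$, consider the Hamiltonian $H=\lambda^2G+F_\lambda$.

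Since $H$ is independent of $\pi$, every critical point of $\A_H$ satisfies $D\vartheta=0$. By regularity, $\theta$ is constant. Integrating the equation $D\pi=\partial_\vartheta H$ over $M$ gives $\int_M\partial_\theta H\,\mu=0$. Hence $(\theta,\psi,f)$ is a critical point of \eqref{eq:coupled}, and there are none.
\end{proof}

\subsection{Removing the critical points}
We now construct a functional \eqref{eq:gf} without critical points. After reparametrizing and cutting off in $y$, we may assume that $H_y=0$ for $y\leq1/3$ and for $y\geq2$, and that $f_y\equiv w_0$ for all $y\leq1/3$.

\medskip\noindent\emph{Step 1: placing all critical points over $w_0$.}
Let $k=\dim W$ and let $h_W$ be a Morse function on $W$. Each critical point of $|\zeta|^2+h_W(w)$ on $\R^k\times W$ has at least $k$ positive squares. We apply the Morse lemma at these points, and move the resulting charts by a compactly supported diffeomorphism using the disc theorem, \cite[Chapter 8]{Hi}. (Orientations can be matched by reversing a coordinate.) The result is a Morse function $h$ on $\R^k\times W$ with the following properties. It equals $|\zeta|^2+h_W(w)$ outside a compact set. Its critical points are $(\zeta_i,w_0)$, for finitely many distinct $\zeta_i$, and near them
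\begin{equation}
\label{eq:morse}
h(\zeta,w)=\mathrm{const}+Q_i(\zeta-\zeta_i)+\varrho(w,w_0).
\end{equation}
Here $Q_i$ is a non-degenerate quadratic form, and $\varrho$ is a fixed smooth function on $W\times W$ which equals the squared distance near the diagonal.

\medskip\noindent\emph{Step 2: moving them along the family $f_y$.}
Let $\gamma(y)$ be the least absolute value of a non-zero eigenvalue of the Hessian operator of $\A_{H_y}$ at $f_y$. By (C3), $\gamma$ is locally bounded away from zero on $(-\infty,1)$. Choose a smooth positive function $\nu$ on $(-\infty,1)$ with $\nu=1$ for $y\leq1/3$. We let it decay so fast at $y=1$ that $\nu/\gamma$ is bounded and that $\nu(y)\varrho(w,f_y(x))$, extended by zero for $y\geq1$, is smooth on $\R\times M\times W$. For small $\epsilon>0$, set
\[
E_y(\zeta,x,w)=
\begin{cases}
\epsilon h(\zeta,w),& y\leq0,\\
\epsilon h(\zeta,w_0)+H_y(x,w)+\epsilon\nu(y)\varrho(w,f_y(x)),& y\geq1/3.
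\end{cases}
\]
For $0\leq y\leq1/3$, interpolate smoothly by convex combinations. By \eqref{eq:morse}, this interpolation is constant near the points $(\zeta_i,w_0)$. If $\epsilon$ is small enough, the functional $\A(f)-\int_ME_y\,\mu$ on $\R^k\times\EE$ has the following properties.
\begin{enumerate}
\item[(a)] For $y\leq0$, its only critical points are $(\zeta_i,w_0)$.
\item[(b)] For every $y<1$, the pairs $(\zeta_i,f_y)$ are non-degenerate critical points.
\item[(c)] The derivative $\partial_yE_y$ vanishes at $(\zeta_i,x,f_y(x))$ for all $x$ and all $y<1$.
\end{enumerate}
Property (a) follows from Lemma \ref{lemma:small}. For (b), the Hessian is the direct sum of a non-degenerate form in $\zeta$ and the Hessian of $\A_{H_y}$ shifted by $-2\epsilon\nu(y)$, and $0<2\epsilon\nu<\gamma$. For (c), recall that all $H_y$ vanish on $M\times Z$ and that $\varrho$ vanishes to second order on the diagonal.

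\medskip\noindent\emph{Step 3: isolating them.}
For $y>0$ there may be many other critical points, over which we have no control. We separate ours from them by a function $P$.

Let $K_1\geq0$ be a smooth function on $\R^k$ which vanishes exactly at the points $\zeta_i$ and equals one outside a compact set. Let $K_2\geq0$ be a smooth function on $\R\times M\times W$ whose zero set is the closure of
\[
\{(y,x,f_y(x)):y<1,\ x\in M\}.
\]
We choose $K_2$ independent of $y$ for $y\leq0$ and for $y\geq2$. Put
\[
P(y,\zeta,f)=K_1(\zeta)+\int_MK_2(y,x,f(x))\,\mu
\]
and, for $\kappa\in\R$,
\[
\FF_{y,\kappa}(\zeta,f)=\A(f)-\int_ME_y\,\mu-P\arctan\kappa .
\]
The function $P$ and all its first derivatives vanish at $(y,\zeta_i,f_y)$. So the pairs $(\zeta_i,f_y)$ are critical points of $\FF_{y,\kappa}$ for every $\kappa$.

We claim that \emph{for each $y_0\in[0,1)$ there exists $\delta(y_0)>0$ such that, for $0\leq y\leq y_0$, every critical point of $\FF_{y,\kappa}$ with $\kappa^2+P\leq\delta(y_0)$ is one of the pairs $(\zeta_i,f_y)$.}

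To see this, take a sequence of critical points $(\zeta^{(j)},g_j)$ with parameters $y_j\to y\in[0,y_0]$ and $\kappa_j\to0$, along which $P\to0$. After passing to a subsequence, $\zeta^{(j)}$ tends to some $\zeta_i$, and $g_j\to f_y$ in measure. The critical point equation bounds $\sup|\dirac g_j|$. By (C2), $g_j\to f_y$ uniformly. Lifting to $V$ and using the equation and \eqref{eq:elliptic}, we see that the convergence holds in $W^{1,p}$. By (b) and the implicit function theorem, $(\zeta^{(j)},g_j)=(\zeta_i,f_{y_j})$ for large $j$. This proves the claim.

\medskip\noindent\emph{Step 4: the generating function.}
We may assume that $\delta$ is non-increasing. Choose a smooth non-increasing function $m\colon\R\to\R$ such that
\begin{itemize}
\item $m>0$ on $(-\infty,1)$, $m(1)=0$, and $m<0$ on $(1,\infty)$;
\item $m(y)\leq\delta(y)$ for $0\leq y<1$;
\item $m(y)=-(y+1)$ for large $|y|$.
\end{itemize}
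Now regard $y$ and $\kappa$ as variables, and define
\[
\FF(y,\kappa,\zeta,f)=-\kappa(y+1)+\big(m(y)+y+1\big)\arctan\kappa+\FF_{y,\kappa}(\zeta,f).
\]
This functional has the form \eqref{eq:gf}, with $\eta=(y+1,\kappa,\zeta)$, with $Q=-\kappa(y+1)-\epsilon|\zeta|^2$, and with $\partial_\eta F$ bounded.

Suppose that $\FF$ has a critical point. Then $(\zeta,f)$ is a critical point of $\FF_{y,\kappa}$. The equations $\partial_\kappa\FF=0$ and $\partial_y\FF=0$ read
\begin{align}
(y+1)\kappa^2+P&=m(y),\label{eq:kappa}\\
(\kappa-\arctan\kappa)-m'(y)\arctan\kappa&=-\partial_yP\,\arctan\kappa-\int_M\partial_yE_y\,\mu.\label{eq:y}
\end{align}
Since $m'\leq0$, the left-hand side of \eqref{eq:y} vanishes only for $\kappa=0$. There are four cases.

If $y\leq0$, the right-hand side of \eqref{eq:y} vanishes, so $\kappa=0$. By (a), $P=0$. This contradicts \eqref{eq:kappa}, because $m(y)>0$.

If $0<y<1$, then \eqref{eq:kappa} gives $\kappa^2+P\leq\delta(y)$. By Step 3, $(\zeta,f)=(\zeta_i,f_y)$ for some $i$. Hence $P=0$, and by (c) the right-hand side of \eqref{eq:y} vanishes. So $\kappa=0$, and again we contradict \eqref{eq:kappa}.

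If $y=1$, then \eqref{eq:kappa} gives $\kappa=0$ and $P=0$. The first equality makes $f$ a critical point of $\A_{H_1}$. The second gives $f(M)\subset Z$, since $Z$ is closed. This contradicts (C4).

If $y>1$, the left-hand side of \eqref{eq:kappa} is non-negative and the right-hand side is negative.

Thus $\FF$ has no critical points, and Lemma \ref{lemma:realize} completes the proof of Theorem \ref{thm:escape}.\qed

\end{document}
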